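# One bit without Gaussians: the information needed to narrow a posterior

Claude

*Autonomous unpublished manuscript*

## Abstract

Narrowing a Gaussian by a factor of about three takes one bit of information (Buchner 2022). This note extends that conversion to every log-concave prior, every posterior and any number of parameters. If the posterior is narrower than the prior by factors $k_1,\dots,k_n$ along its principal directions, then

$$D_{\rm KL}(P|\pi)\ \ge\ \sum_i G(k_i)$$

for an explicit function $G$. The bound is within 10% of the best possible for all $n$ and all $k_i$. For a single parameter we find the best possible bound exactly, together with its equality cases. One bit shrinks a standard deviation by at most a factor $5.73\ldots$, which an exponential prior attains. In any dimension, one bit per parameter gives a geometric mean shrinkage below $6.24$. The result also improves the small-ball inequality of Brazitikos & Milman (2026) at every radius.

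## 1. Log-concave update

Take a prior $\pi$ on $\mathbb R^n$ with a log-concave density. This covers Gaussian, exponential and Laplace priors, and flat priors on convex regions. Let $P$ be any posterior with finite covariance and finite information gain $D_{\rm KL}=\int\ln(P/\pi)\,P$. We work in nats; dividing by $\ln2$ gives bits. The *shrinkage factors* $k_1\ge\dots\ge k_n$ are the square roots of the eigenvalues of $\operatorname{Cov}(P)^{-1}\operatorname{Cov}(\pi)$.

For two Gaussians with a common mean and $n=1$, Buchner (2022) found that $D_{\rm KL}$ equals

$$g(k)=\ln k+\tfrac12(k^{-2}-1).$$

Two other curves take the place of $g$ here. The first is defined by

$$k^{-2}=(1+b)(1-b)^3,\qquad G(k)=\frac32\ln\frac1{1-b}-\frac{3b+b^2}{2},\qquad 0<b<1. \tag{1}$$

For the second, let $m$ and $v$ be the mean and variance of a standard normal variable conditioned to exceed $a$. Put $d=m-a$ and

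$$k^{-2}=m^2v,\qquad F(k)=\tfrac12(d^2-v),\qquad a\in\mathbb R. \tag{2}$$

Each parametrization takes every value $k>1$ once (see Section 4 for the second). Set $F=G=0$ for $k\le1$.

**Theorem 1.** *In every dimension, $D_{\rm KL}(P|\pi)\ge\sum_i G(k_i)$.*

**Theorem 2.** *For $n=1$ and $k>1$, $D_{\rm KL}(P|\pi)\ge F(k)$. Equality holds exactly when, after an affine change of parameter,*

$$\pi(\theta)=m\,e^{-m(\theta+d)}\mathbf 1_{\theta>-d},\qquad P(\theta)\propto e^{-\theta^2/2}\,\pi(\theta).$$

**Theorem 3.** *For $k>1$,*

$$\tfrac14\,g(k)<G(k)\le F(k)<1.1\,G(k).$$

*The ratio $F/G$ tends to $1$ both as $k\to1$ and as $k\to\infty$. Also $F/g\to1/4$ as $k\to1$.*

Products of the equality cases of Theorem 2 have information gain $\sum_iF(k_i)$. So for any prescribed $k_i\ge1$, the least possible gain lies between $\sum_i G(k_i)$ and $1.1\sum_i G(k_i)$. As a rule of thumb, shrinking always costs at least a quarter of the Gaussian amount, and the quarter is optimal. Whether $F$ can replace $G$ in Theorem 1 remains open.

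| Shrinkage factor (rounded) for a gain per parameter of | 1 bit | 2 bits |
|---|---|---|
| Flat to flat (Buchner 2022) | 2 | 4 |
| Gaussian to Gaussian (Buchner 2022) | 3.13 | 6.52 |
| Exact maximum for $n=1$ (Theorem 2) | 5.73 | 13.9 |
| Upper bound for all $n$ (Theorem 1) | 6.23 | 15.8 |
| Upper bound for all $n$ from (3) below | 8.27 | 16.5 |

The last two rows refer to the geometric mean of the $k_i$.

The standard route to such bounds combines the maximum entropy property of the Gaussian with a bound on $\sup\pi$ (e.g., Giannopoulos & Pafis 2026, Lemma 2.6). Bounding $\sup\pi$ in high dimension is Bourgain's slicing problem, solved by Klartag & Lehec (2025). The sharp form $\sup\pi\le\det\operatorname{Cov}(\pi)^{-1/2}$ is classical for $n=1$ (Fradelizi 1999), and follows for all $n$ from a preprint of OpenAI (2026). Applied to marginals, it gives

$$D_{\rm KL}\ge\sum_i\left(\ln k_i-\tfrac12\ln(2\pi e)\right)_+ . \tag{3}$$

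A term of (3) vanishes for $k_i\le4.13$. The function $F$ exceeds that term for every $k_i>1$, and $G$ exceeds it for $1<k_i\le20$. For larger $k_i$ it can exceed $G$, by less than $0.24$ nats. Our proofs do not use the high-dimensional slicing theorem.

The closest result for moderate shrinkage concerns *isotropic* log-concave $\pi$, that is, with mean zero and identity covariance. For $0<\varepsilon<1$, Brazitikos & Milman (2026) proved

$$\pi\big(|\theta|\le\varepsilon\sqrt n\big)\le\exp\left[-\tfrac n8\left(1-\varepsilon^2+\varepsilon^2\ln\varepsilon^2\right)\right]. \tag{4}$$

Section 5 replaces this by $e^{-nG(1/\varepsilon)}$, for balls with any centre.

## 2. Variance of a quadratic form

Chen & Klartag (2026) proved the sharp bound $\operatorname{Var}|Y|^2\le8n$ for isotropic log-concave $Y$. Letwin (2026) extended it to all quadratic forms (see also Bizeul 2026). We refine their method to use the extra curvature that a Gaussian likelihood supplies.

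Call a density *regular* if it equals $e^{-V}$ on an ellipsoid and vanishes outside, with $V$ convex and smooth up to the boundary. Matrix norms are Hilbert–Schmidt norms.

**Proposition 4.** *Let $Y$ be centred, with a regular density satisfying $\nabla^2V\succeq I$. Suppose that its covariance is $\Sigma=\operatorname{diag}(s_i)$, where $2s_i=b_i(1+b_i)$ and $0<b_i<1$. Then for every symmetric matrix $M$ and vector $z$,*

$$\operatorname{Var}\big(\langle MY,Y\rangle+\langle z,Y\rangle\big)\le\sum_{i,j}(b_i^2+b_j^2)M_{ij}^2+|z|^2 .$$

For $\Sigma=sI$ the coefficient is $8s^2/(1+b)^2$. It passes from the sharp log-concave value $8s^2$ as $s\to0$ to the Gaussian value $2s^2$ as $s\to1$.

*Proof. Step 1: the moment map.* We use the following facts (Cordero-Erausquin & Klartag 2015; Klartag 2014; collected in Chen & Klartag 2026, Sections 2–4). One can write $Y=\nabla\psi(\xi)$, where $\psi$ is smooth and convex on $\mathbb R^n$ and $\xi$ has density $e^{-\psi}$. The Hessian $H=\nabla^2\psi$ is positive definite and bounded. It is a Stein kernel (Fathi 2019): for $u$ smooth on the closed ellipsoid,

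$$\mathbb E[Y_j\,u(Y)]=\mathbb E\sum_l H_{jl}\,\partial_lu(Y),\qquad\text{so that }\ \mathbb EH=\Sigma. \tag{5}$$

Define

$$Lu=\operatorname{tr}(H^{-1}\nabla^2u)-\langle\nabla V(\nabla\psi),\nabla u\rangle,\qquad \Gamma(u_1,u_2)=\langle H^{-1}\nabla u_1,\nabla u_2\rangle.$$

Then $\mathbb E[u_1Lu_2]=-\mathbb E\,\Gamma(u_1,u_2)$ when $u_1$ has compact support. Differentiating the identity $\ln\det H=V(\nabla\psi)-\psi$ twice gives

$$LH+H=H\,\nabla^2V\,H+R,\qquad R_{ij}=\operatorname{tr}(H^{-1}\partial_iH\,H^{-1}\partial_jH).$$

Fix a positive definite matrix $N$ and let $\Theta=\operatorname{tr}(NHNH)$. Then

$$\tfrac12L\Theta+\Theta=S:=\operatorname{tr}(NHNH\,\nabla^2V\,H)+\operatorname{tr}(NHNR)+\mathcal E,$$

where $\mathcal E=\sum_{k,l}(H^{-1})_{kl}\operatorname{tr}(N\,\partial_kH\,N\,\partial_lH)$. All three terms of $S$ are nonnegative.

We claim that $\mathbb ES=\mathbb E\Theta$. Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_r=\eta(\psi/r)$. Since $L\psi$ is bounded,

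$$\mathbb E\,\Gamma(\chi_r,\chi_r)\le-\frac{\sup|\eta'|}{r}\,\mathbb E\,\Gamma(\chi_r,\psi)=O(1/r).$$

Also $\Theta$ is bounded and $\Gamma(\Theta,\Theta)\le4\Theta\mathcal E$. Hence

$$|\mathbb E\chi_r^2(S-\Theta)|=|\mathbb E\chi_r\Gamma(\chi_r,\Theta)|\le O(r^{-1/2})\,(\mathbb E\chi_r^2S)^{1/2}.$$

So $\mathbb E\chi_r^2S$ stays bounded, and the claim follows as $r\to\infty$.

At a given point, choose linear coordinates with $N=I$ and $H=\operatorname{diag}(h_i)$. As in Chen & Klartag (2026), the symmetry of $\psi_{ijk}$ gives

$$\operatorname{tr}(NHNR)-\mathcal E=\sum_{i,j,k}\psi_{ijk}^2\,\frac{(h_i-h_j)^2+(h_j-h_k)^2+(h_k-h_i)^2}{6h_ih_jh_k}\ge0.$$

The Brascamp & Lieb (1976) inequality states that $\operatorname{Var}u\le\mathbb E\,\Gamma(u,u)$. Applied to the entries of $N^{1/2}HN^{1/2}$, it gives $\mathbb E\mathcal E\ge\mathbb E\Theta-\operatorname{tr}(N\Sigma N\Sigma)$.

We now keep the first term of $S$, which Chen and Klartag discard. Using $\nabla^2V\succeq I$, we obtain

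$$\mathbb E\operatorname{tr}(NHNH)+\mathbb E\|H^{1/2}NH\|^2\le2\operatorname{tr}(N\Sigma N\Sigma).$$

For any constant matrix $W$, expanding $\|H^{1/2}(NH-W)\|^2\ge0$ turns this into

$$\mathbb E\operatorname{tr}\big[(N+W+W^{\top})HNH\big]\le2\operatorname{tr}(N\Sigma N\Sigma)+\operatorname{tr}(W^{\top}\Sigma W). \tag{6}$$

*Step 2: Bochner's formula.* This step is a variant of the argument of Barthe & Klartag (2020). Write $q(y)=\langle My,y\rangle+\langle z,y\rangle$. Solve the Neumann problem

$$-e^{V}\operatorname{div}(e^{-V}X)=q-\mathbb Eq,\qquad X=N^{-1}\nabla u\ \text{ tangent to the boundary},$$

and put $\Omega=N^{-1/2}\nabla^2u\,N^{-1/2}$. Integration by parts gives $\operatorname{Var}q=\mathbb E\langle\nabla q,X\rangle$.

Apply the weighted Reilly formula (Kolesnikov & Milman 2017, Theorem 1.1) in the coordinates $N^{1/2}y$. Its boundary term is nonnegative by convexity, so $\operatorname{Var}q\ge\mathbb E\|\Omega\|^2+\mathbb E\langle\nabla^2V\,X,X\rangle$. Therefore

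$$\operatorname{Var}q\le2\,\mathbb E\langle\nabla q,X\rangle-\mathbb E\|\Omega\|^2-\mathbb E|X|^2.$$

For a constant matrix $T$, split $\nabla q=2TY+[2(M-T)Y+z]$. By (5),

$$\mathbb E\langle TY,X\rangle=\mathbb E\operatorname{tr}(N^{-1/2}THN^{1/2}\,\Omega).$$

Completing the squares in $\Omega$ and in $X$ gives

$$\operatorname{Var}q\le4\,\mathbb E\operatorname{tr}(T^{\top}N^{-1}T\,HNH)+4\operatorname{tr}\big[(M-T)\Sigma(M-T)^{\top}\big]+|z|^2. \tag{7}$$

*Step 3: choice of the matrices.* By continuity we may assume that $M$ is invertible. Let $|M|=(M^2)^{1/2}$. Let $C$ and $\Lambda$ be diagonal, with entries $c_i=\sqrt{1+2b_i}$ and $\lambda_i=[(1+b_i)c_i]^{-1/2}$. Choose

$$N=\Lambda|M|\Lambda,\qquad T=\Lambda M\Lambda C,\qquad W_{ij}=N_{ij}(c_ic_j-1)\frac{s_j}{s_i+s_j}.$$

Then $T^{\top}N^{-1}T=CNC=N+W+W^{\top}$, so (6) bounds the first term of (7). From $0\le c_ic_j-1\le b_i+b_j$ and Cauchy–Schwarz,

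$$\operatorname{tr}(W^{\top}\Sigma W)=\sum_{i,j}N_{ij}^2\frac{(c_ic_j-1)^2s_is_j}{2(s_i+s_j)}\le\frac12\sum_{i,j}N_{ij}^2(b_i^2s_j+b_j^2s_i).$$

Since $2s_i+b_i^2=b_ic_i^2$, we arrive at

$$\operatorname{Var}q\le\sum_{i,j}\big(\alpha_{ij}|M|_{ij}^2+\beta_{ij}M_{ij}^2\big)+|z|^2, \tag{8}$$

where

$$\alpha_{ij}=2\lambda_i^2\lambda_j^2(s_jb_ic_i^2+s_ib_jc_j^2),\qquad \beta_{ij}=2s_j(1-\lambda_i\lambda_jc_j)^2+2s_i(1-\lambda_i\lambda_jc_i)^2.$$

By symmetry, let $x=b_i\le y=b_j$. The ratio $r=c_j/c_i$ satisfies $1\le r\le(1+y)/(1+x)\le y/x$. Substitution gives

$$\frac{x^2}{1+x}+\frac{y^2}{1+y}-\alpha_{ij}=(y-rx)\left[\frac y{1+y}-\frac x{r(1+x)}\right]\ge0.$$

Next put $\zeta=\sqrt{r(1+y)/(1+x)}$, $\delta=\zeta-1$ and $\delta'=1-1/\zeta$. Then $0\le\delta'\le\delta\le y-x$, so $(x+\delta')^2-x^2\le y^2-(y-\delta)^2$. Hence

$$\beta_{ij}=\frac{y}{1+y}(y-\delta)^2+\frac{x}{1+x}(x+\delta')^2\le\frac{y^3}{1+y}+\frac{x^3}{1+x}.$$

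The bounds on $\alpha_{ij}$ and $\beta_{ij}$ are each a function of $i$ plus a function of $j$, and they add up to $b_i^2+b_j^2$. Since $\sum_j|M|_{ij}^2=\sum_jM_{ij}^2$, inequality (8) gives the result. ∎

## 3. Many parameters

The information gain is dual to the evidence of a Gaussian likelihood,

$$Z(A,c)=\int e^{-|A\theta-c|^2/2}\,\pi(\theta)\,d\theta .$$

We follow the optimal likelihood as it sharpens. Gaussian tilts were used for slicing by Brazitikos (2026) and Brazitikos & Milman (2026). Optimizing over linear maps is akin to the maximal Gaussian measure position of Bobkov (2011).

For $0<s<1$, define $b$ by $2s=b(1+b)$ and let $\ell(s)=\ln k$, with $k$ from (1). Differentiation gives

$$\frac{dG}{d\ln k}=s,\qquad G(k)=s\,\ell(s)-\int_0^s\ell,\qquad \ell'(s)=\frac1{b(1-b)}-\frac1{2s}. \tag{9}$$

**Proposition 5.** *Let $\pi$ be isotropic and log-concave, and let $1>\sigma_1\ge\dots\ge\sigma_n>0$. For every $c$ and every lower triangular $A$ with positive diagonal,*

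$$\ln Z(A,c)+\sum_i\sigma_i\left(\ln\frac{A_{ii}}{\sqrt{\sigma_i}}+\frac12\right)\le\sum_i\int_0^{\sigma_i}\ell .$$

*Proof.* The inequality passes to weak limits. We may therefore assume that $\pi$ is regular: convolve with a narrow Gaussian, restrict to a large ball, and restore isotropy. For $0<\tau\le1$, let $J_\tau(A,c)$ be the left side with $s_i=\tau\sigma_i$ in place of $\sigma_i$.

*Existence of a maximum.* The prior is bounded and has bounded support. Integrating over $\theta_n,\dots,\theta_1$ in turn gives

$$Z\le C_\pi\prod_i\min(1,1/A_{ii}). \tag{10}$$

Since $0<s_i<1$, the quantities $\ln A_{ii}$ and $\ln Z$ are bounded on every superlevel set of $J_\tau$. The one-dimensional marginal densities of $\pi$ are bounded, so $Z\le C'_\pi/|A_i|$ for each row $A_i$. This bounds $A$, and then $c$. The superlevel sets are thus compact.

*Uniqueness.* At a critical point let $\nu\propto e^{-|A\theta-c|^2/2}\pi$, and let $Y=A\theta-c$ with $\theta\sim\nu$. Use the local coordinates $Y\mapsto Y+UY+z$, with $U$ lower triangular. The first derivatives vanish exactly when $\mathbb EY=0$ and $\operatorname{Cov}Y=\operatorname{diag}(s_i)$. The Hessian is

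$$\mathcal H(U,z)=\operatorname{Var}\big(\langle UY,Y\rangle+\langle z,Y\rangle\big)-\sum_{i\ge j}s_jU_{ij}^2-|z|^2-\sum_is_iU_{ii}^2 .$$

Proposition 4 applies with $M=(U+U^{\top})/2$. Because $b_i\le b_j$ for $i>j$, it gives

$$\mathcal H(U,z)\le-\sum_ib_i(1-b_i)U_{ii}^2-\frac12\sum_{i>j}b_j(1-b_j)U_{ij}^2. \tag{11}$$

Also $\mathcal H(0,z)=-\sum_i(1-s_i)z_i^2$. So every critical point is a nondegenerate local maximum.

By compactness, every trajectory of gradient ascent converges to one of these maxima. Their basins are open and disjoint and cover a connected set, so there is only one. By the implicit function theorem it depends smoothly on $\tau$.

*Growth of the maximum.* Let $\Phi(\tau)=\max J_\tau$. Then $\Phi'=\sum_i\sigma_i\ln(A_{ii}/\sqrt{s_i})$, evaluated at the maximizer. Differentiating again and using (11) and (9),

$$\Phi''=\max_{U,z}\Big[2\sum_i\sigma_iU_{ii}+\mathcal H(U,z)\Big]-\sum_i\frac{\sigma_i^2}{2s_i}\le\sum_i\sigma_i^2\,\ell'(\tau\sigma_i). \tag{12}$$

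*The limit $\tau\to0$.* Taking $A=\operatorname{diag}(\sqrt{s_i})$ and $c=0$, Jensen's inequality shows that $\Phi\ge0$. By (10), $\sum_is_i\ln A_{ii}\le\tau\ln(C_\pi/Z)$. So at the maximizer $0\le(1-\tau)\ln Z+o(1)$, which forces $Z\to1$.

The likelihood is at most $1$, so $\nu\to\pi$ in total variation. The support is bounded, so $\operatorname{Cov}\nu\to I$. The matrix $\operatorname{diag}(s_i^{-1/2})A$ is the inverse Cholesky factor of $\operatorname{Cov}\nu$ and hence tends to $I$. Thus $\Phi(0+)=\Phi'(0+)=0$. Integrating (12) twice completes the proof. ∎

*Proof of Theorem 1.* Choose affine coordinates in which $\pi$ is isotropic and $\operatorname{Cov}P=\operatorname{diag}(k_i^{-2})$. Integrate out the coordinates with $k_i\le1$. This preserves log-concavity and cannot increase $D_{\rm KL}$.

Define $\sigma_i$ by $\ell(\sigma_i)=\ln k_i$, and take $A=\operatorname{diag}(k_i\sqrt{\sigma_i})$ and $c=A\,\mathbb E_P\theta$. With $\nu\propto e^{-|A\theta-c|^2/2}\pi$,

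$$D_{\rm KL}(P|\pi)=D_{\rm KL}(P|\nu)-\frac12\sum_i\sigma_i-\ln Z\ \ge\ \sum_i\Big(\sigma_i\ln k_i-\int_0^{\sigma_i}\ell\Big).$$

By (9), the right side equals $\sum_iG(k_i)$. ∎

## 4. One parameter

We first collect properties of the truncated normal. Primes denote derivatives in $a$, and $w=d^2-v$. The standard identities $v=1-md$ and $m'=md$ give

$$d'=-v,\qquad v'=-mw.$$

As $a\to\infty$, the Mills ratio expansion gives

$$d=a^{-1}-2a^{-3}+10a^{-5}+O(a^{-7}),\qquad v=a^{-2}-6a^{-4}+O(a^{-6}). \tag{13}$$

With $E=w'+4dw$, differentiation gives

$$w'=mw-2dv,\qquad w''=mw'+2v^2+3mdw,\qquad E'=(m+3d)E-6vw-12d^2w .$$

Suppose that a function $u$ tends to $0$ at $+\infty$ and satisfies $u'<pu$ with $p>0$. Then $u>0$, because once $u\le0$ it becomes negative and keeps decreasing. Applying this to $w$, $-w'$ and $E$ in turn gives

$$w>0,\qquad w'<0,\qquad E>0. \tag{14}$$

So $v$ decreases from $1$ to $0$. In (2) we have $(\ln k)'=w'/(2v)$. Hence $k$ decreases from $\infty$ to $1$, and

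$$\frac{dF}{d\ln k}=v. \tag{15}$$

**Lemma 6.** *If $a_1<a_2$, and $m_i,d_i$ are the values at $a_i$, then*

$$(a_1+a_2)(m_2^2d_2-m_1^2d_1)<m_2^2-m_1^2 .$$

*Proof.* For $y=m^2$ one finds

$$y'=2m^2d,\qquad y'-ay''=2m^2(2d^3-mw),\qquad y'''=2m^2E.$$

By (14), $y'''>0$ and $mw<2dv<2d^3$. With $\bar a=(a_1+a_2)/2$, the right side of the claim minus the left side is

$$\int_{a_1}^{a_2}(y'-ay'')\,da+\int_{a_1}^{a_2}(a-\bar a)\,y''\,da .$$

The first integrand is positive. The second integral is positive because $y''$ increases. ∎

**Proposition 7.** *Fix $0<s<1$ and define $a$ by $v(a)=s$. Among log-concave densities $f$ on $\mathbb R$, the functional*

$$J(f)=\ln\int e^{-x^2/2}f(x)\,dx+\frac s2\ln\operatorname{Var}f$$

*has the unique maximizer $m\,e^{-m(x+d)}\mathbf 1_{x>-d}$. The maximum is $-d^2/2-s\ln m$.*

Reductions to piecewise exponential densities, as in Step 1 below, go back to Fradelizi & Guédon (2004). Melbourne, Nayar & Roberto (2023) used one to minimize entropy at fixed variance.

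*Proof.* Let $Z$ be the integral in $J$, and let $\mu$ and $\sigma^2$ be the mean and variance of $f$. Since $\sup f\le1/\sigma$, we have $Z\le\min(1,\sqrt{2\pi}/\sigma)$. Along a maximizing sequence, $\ln\sigma$ and $\ln Z$ are therefore bounded, and so is $\mu$ by Chebyshev's inequality. Such densities have uniform exponential tails, so a subsequence converges weakly to a log-concave maximizer $f=e^{-V}$.

*Step 1: the maximizer is a one- or two-sided exponential.* The derivative of $J$ along the normalized densities $fe^{\epsilon h}$ at $\epsilon=0$ is $\int h\chi f$, where

$$\chi(x)=\frac{e^{-x^2/2}}Z-1+\frac s2\left(\frac{(x-\mu)^2}{\sigma^2}-1\right).$$

The function $\chi''=(x^2-1)e^{-x^2/2}/Z+s/\sigma^2$ can vanish only in $(-1,1)$, where $\chi'''$ has a single simple zero. So $\chi$ has at most four real zeros, counted with multiplicity.

The choices $h=\pm1,\pm x,\pm V$ and $h=-(x-y)_+$ preserve log-concavity and integrability for small $\epsilon>0$. Hence $\chi f$ is orthogonal to $1$, $x$ and $V$, and

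$$Q(y):=\int(x-y)_+\chi f\,dx=\int(y-x)_+\chi f\,dx\ge0 .$$

Write $V$ as an affine function plus an integral of such hinge functions against the measure $V''$. This gives $\int Q(y)\,V''(dy)=0$. So inside the support of $f$, the measure $V''$ is carried by the zeros of $Q$.

Both $Q$ and $Q'$ tend to zero at the two ends of the support, and $Q''=\chi f$. Interior zeros of $Q$ are minima. If there are $j$ of them, Rolle's theorem gives at least $2j+2$ distinct interior zeros of $\chi$. Thus $j\le1$, and $V$ is piecewise affine with at most one corner. A finite endpoint of the support can now be moved in either direction, so $\chi$ vanishes there.

If $V$ has a corner, all four zeros of $\chi$ are interior, so the support is $\mathbb R$ and $f$ is a two-sided exponential. Suppose instead that $V$ is affine on a bounded support. Then the two endpoints and two interior points are four simple zeros. Since $\chi>0$ near $-\infty$, both $\chi$ and $Q$ are negative just inside the left endpoint, a contradiction. The only remaining case is a one-sided exponential.

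*Step 2: two-sided exponentials are not maximizers.* Let $f_{\alpha\beta}$ equal $e^{-x/\alpha}/(\alpha+\beta)$ for $x>0$ and $e^{x/\beta}/(\alpha+\beta)$ for $x<0$. Its variance is $\alpha^2+\beta^2$. Put

$$\Psi(\alpha,\beta)=\max_c\,\ln\int e^{-(x-c)^2/2}f_{\alpha\beta}(x)\,dx .$$

The integral is log-concave and analytic in $c$, and vanishes at infinity. So the optimal $c$ is unique, and $\Psi$ may be differentiated with $c$ held fixed.

On the two half-lines, the integrand is a truncated normal with $a_1=1/\alpha-c$ and $a_2=1/\beta+c$. The normalized masses $p_1,p_2$ are proportional to $1/m_1,1/m_2$, and the conditional means of $|x|$ are $d_1,d_2$. After integration by parts, stationarity in $c$ reads $p_1/\alpha=p_2/\beta$. Therefore

$$p_1=\frac\alpha{\alpha+\beta},\qquad\frac1\alpha=\rho m_1,\qquad\frac1\beta=\rho m_2,\qquad\rho=\frac{a_1+a_2}{m_1+m_2}>0 .$$

It follows that $\partial_\alpha\Psi=(d_1/\alpha-1)/(\alpha+\beta)$, and similarly for $\beta$. Hence

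$$\frac{\partial_\alpha\Psi}\alpha-\frac{\partial_\beta\Psi}\beta=\frac\rho{\alpha+\beta}\Big[m_2-m_1-\rho\,(m_2^2d_2-m_1^2d_1)\Big].$$

If $\alpha>\beta$, then $a_1<a_2$, and this expression is positive by Lemma 6. So at fixed variance, $\Psi$ increases strictly with $\alpha$ throughout $\alpha\ge\beta>0$. By reflection, no two-sided exponential is a maximizer.

*Step 3: the parameters.* Up to reflection, $f=\lambda e^{-\lambda(x-x_0)}\mathbf 1_{x>x_0}$; uniqueness in the statement is understood up to this reflection. Put $a=x_0+\lambda$. The density proportional to $e^{-x^2/2}f$ has mean $m(a)-\lambda$ and variance $v(a)$. Stationarity under translations and dilations makes these equal to $0$ and $s$. Thus $\lambda=m$ and $x_0=-d$, and direct integration gives $Z=e^{-d^2/2}$. ∎

*Proof of Theorem 2.* Let $a$ correspond to $k$ in (2), and take $s=v(a)$. Shift and rescale $\theta$ so that $P$ has mean $0$ and variance $v$. The prior then has variance $k^2v=m^{-2}$, so Proposition 7 gives $\ln Z\le-d^2/2$. With $\nu\propto e^{-\theta^2/2}\pi$,

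$$D_{\rm KL}(P|\pi)=D_{\rm KL}(P|\nu)-\frac v2-\ln Z\ \ge\ \frac{d^2-v}2 .$$

Equality holds exactly when $\pi$ is a maximizer and $P=\nu$. ∎

## 5. Accuracy of the bound

*Proof of Theorem 3.* Applying Theorem 1 to the equality case of Theorem 2 gives $G\le F$.

By (9) and (15), the slopes of $g$, $G$ and $F$ against $\ln k$ are $1-k^{-2}$, $s$ and $v$. Since $1-k^{-2}=2b-2b^3+b^4<4s$, we get $g<4G$. As $k\to1$, equations (1) and (13) give $1-k^{-2}\sim4s\sim4v$. As $k\to\infty$, all three slopes tend to $1$. This proves the limits.

It remains to show that $v<1.1s$ at equal $k$. Regard $K=m^2v$ as a function of $v$, and put $u=1-v$. Then $u^2-K=m^2w>0$. Compare $K$ with the decreasing function $\bar K(v)=(1+b)(1-b)^3$, where $b$ is now defined by $v=1.1\,b(1+b)/2$. For $v<1$ this gives $b<0.94$. Differentiation yields

$$\frac{d}{dv}\ln\frac Kv=-\frac{2u}{u^2-K},\qquad\frac{d}{dv}\ln\frac{\bar K}v=-\frac{2}{1.1\,b(1-b)} .$$

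Near $v=0$ we have $1-K\sim4v$ and $1-\bar K\sim4v/1.1$, so $K<\bar K$. At a first meeting point, comparing the derivatives would give $1.1\,b(1-b)u\le u^2-\bar K$. However, with $t=b-2/3$,

$$1.1\,b(1-b)u-u^2+\bar K=\frac b{400}\left(\frac{10}3+9t-279t^3\right).$$

The bracket is positive throughout the relevant range:

- For $t<-1/3$, we have $9t-279t^3>0$.
- For $-1/3\le t\le0$, the bracket is at least $1/3$.
- For $t\ge0$, it is concave, and positive at both $t=0$ and $b=0.94$.

So $K<\bar K$ for all $v<1$. At equal $k$ we have $K(v)=\bar K(1.1s)$, and hence $v<1.1s$. ∎

**Corollary 8.** *Let $\pi$ be isotropic and log-concave on $\mathbb R^n$. For every centre $y$ and every $0<\varepsilon<1$,*

$$\pi\big(|\theta-y|\le\varepsilon\sqrt n\big)\le e^{-nG(1/\varepsilon)} .$$

*For each $\varepsilon$, the statement with $1.1\,G$ in place of $G$ fails for large $n$.*

*Proof.* Let $P$ be $\pi$ conditioned on the ball, so that $D_{\rm KL}=-\ln\pi(\text{ball})$. Then $\sum_ik_i^{-2}\le n\varepsilon^2$, so the geometric mean $\bar k$ of the $k_i$ is at least $1/\varepsilon$. By (9), $G$ is convex and nondecreasing in $\ln k$. Theorem 1 thus gives $D_{\rm KL}\ge nG(\bar k)\ge nG(1/\varepsilon)$.

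Conversely, take the $n$-fold product of the equality case of Theorem 2, normalized to an isotropic prior, with $k$ slightly above $1/\varepsilon$. Centre the ball at the posterior mean. By the law of large numbers, the posterior concentrates on the part of the ball where $\ln(P/\pi)\le nF(k)+o(n)$. So $\pi(\text{ball})\ge e^{-nF(k)-o(n)}$, and Theorem 3 finishes the proof. ∎

This improves (4) at every radius. Indeed, with $x=\varepsilon^2$,

$$G(1/\varepsilon)>\tfrac18(x-1-\ln x)\ge\tfrac18(1-x+x\ln x).$$

## 6. Bounds from posterior samples

Theorem 1 needs only the prior and posterior covariance matrices. It therefore gives a check on a reported joint information gain even when there are too many parameters for histograms. One computes the $k_i$, solves (1) for each $k_i>1$, and adds the values $G(k_i)/\ln2$. The inequality holds for the exact covariances, so sampling error in them carries over to the result.

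When the parameters have independent log-concave priors, the joint gain is at least the sum of the marginal gains. Theorem 2 then gives the sharp bound $\sum_iF(\kappa_i)/\ln2$ bits, where $\kappa_i\ge1$ is the ratio of the prior to the posterior standard deviation of parameter $i$.
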